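\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mypara}[1]{\medskip\noindent\emph{\textbf{#1.}}\ }
\newcommand{\nil}{\mathit{nil}}
\newcommand{\emp}{\mathit{emp}}
\newcommand{\Null}{\mathtt{null}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\dn}[1]{^{\downarrow #1}}
\newcommand{\up}[1]{^{\uparrow #1}}

\title{Winnowing the Whole Field:\\
The Scope of Completeness of Fold/Unfold Reasoning\\
for Separation Logic with Inductive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
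\maketitle

\begin{abstract}
Verifiers for separation logic handle inductive predicates by folding and unfolding their definitions. Elad, Murali and Shoham explained the power of this technique through Weak Separation Logic (WSL), which admits infinite heaps, arbitrary fixpoints and nonstandard models of background theories. Their complete proof system covers a fragment of WSL, and their completeness theorem for fold/unfold excludes quantifiers and theories. Both require inductive predicates to have unique heaplets.

In this paper we remove all of these restrictions. We prove that fold/unfold is sound and complete for the whole of WSL, with arbitrary quantifier alternation, with any recursively axiomatized theory, and with or without unique heaplets. This proves a conjecture of Elad et al., without the restriction on quantifiers that they anticipated. We then determine how far the language can be extended. Sixteen languages arise from the existential core of separation logic by choosing among universal quantification, the constant true, negation and the magic wand. Fold/unfold is complete for three of them. In the other thirteen, validity is not even arithmetical.
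\end{abstract}

\section{Introduction}

Entailment checkers for separation logic~\cite{reynolds} must reason about inductive predicates, which describe lists, trees and other unbounded structures. The standard technique is to fold and unfold the definitions finitely often, and to pass the result to a prover that knows nothing about them. No such technique proves every valid entailment, because validity over finite heaps and least fixpoints is not recursively enumerable. A user whose proof has failed therefore wants to know whether more unfolding could help. A completeness theorem for a weaker semantics gives an answer: the technique fails forever only if the entailment has a nonstandard counter-model, called a \emph{rogue model}.

\subsection*{Weak Separation Logic and Its Restrictions}

Elad, Murali and Shoham~\cite{ems} introduced Weak Separation Logic (WSL) to play this role. WSL allows infinite heaps, interprets inductive predicates by any fixpoint of their definitions, and accepts every model of the axioms of the background theory. They present two completeness theorems.
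\begin{enumerate}
\item Valid entailments between \emph{effectively determined-heap} (EDH) formulas are recursively enumerable. These formulas have the form $\exists\bm y.\bigvee_i\forall\bm u_i.\,\varphi_i$, where no $\varphi_i$ contains a quantifier or a disjunction.
\item Fold/unfold is complete for entailments without quantifiers and without theories.
\end{enumerate}
Both theorems assume that definitions are existential and that heaps are \emph{determined}: a tuple satisfies an inductive predicate on at most one heaplet. Determinacy and the EDH restriction serve to avoid the quantification over sets hidden in the separating conjunction, which has been identified as a separate cause of incompleteness~\cite{focomplete}.

\mypara{The Research Questions}
Elad et al.\ conjecture that their second theorem extends to theories and restricted quantification, once fold/unfold is combined with quantifier instantiation. Murali et al.~\cite{fluid} have since asked for a completeness theorem for \emph{thrifty} fold/unfold in separation logic, which expands a predicate only where it occurs. We address both problems as cases of a broader question.

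\begin{quote}
\emph{For which languages is fold/unfold complete under the weak semantics, and can any other proof mechanism do better?}
\end{quote}

\subsection*{Main Contributions}

\mypara{1. Completeness of All of WSL (Section~\ref{sec:fo})}
We give a linear-size encoding of WSL into first-order logic (FOL) that preserves validity. Formulas and definitions may use the entire grammar of~\cite{ems}. Determinacy may be imposed on all predicates, on some, or on none.

\mypara{2. Completeness of Fold/Unfold for All of WSL (Section~\ref{sec:fold})}
Our main result, Theorem~\ref{thm:main}, says that an entailment is valid exactly when expanding its predicates to some finite depth makes it valid without the definitions. Quantifier instantiation reduces the remaining checks to decidable ones, which proves the conjecture of~\cite{ems}. If determinacy is not imposed, or if the definitions preserve it, the mechanism is thrifty. If in addition there are no universal quantifiers and the theory is decidable, the checks are decidable with no instantiation at all. We also show that the formulation with ground axioms in~\cite{ems} misses a valid entailment even without quantifiers or theories. Our theorem supplies a corrected form of that result.

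\mypara{3. The Boundary of Completeness (Section~\ref{sec:boundary})}
The results above also hold if the constant true, written $\top$, takes the place of $\forall$. We prove that they cannot hold with both, with negation, or with the magic wand. Among these languages, fold/unfold is therefore complete whenever any effective proof system is.

\medskip
All proofs are in Appendix~\ref{sec:proofs}.

\section{Overview}

\subsection{Where Heaplets Come From}

Consider list segments that are allowed to be cyclic:
\[
\mathtt{ls}(x,y) := x=y \;\lor\; \exists u.\; x\mapsto u * \mathtt{ls}(u,y).
\]
If $a$ points to itself, then $\mathtt{ls}(a,a)$ holds on both $\emptyset$ and $\{a\}$. Requiring determinacy discards this heap, so we would like completeness without that requirement.

The apparent obstacle is that refuting $\alpha*\beta$ means ruling out every splitting of a possibly infinite set. But in the grammar of WSL a formula can hold only on a finite union of single cells and heaplets of inductive predicates. All other splittings fail automatically. We may thus let heaplets range over a family $\HH$ that contains these unions, and such a family can be treated as a first-order sort.

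\subsection{Ground Axioms and In-Place Steps}

Elad et al.\ describe fold/unfold informally as rewriting inside an entailment. They formalize it by adding axioms, which are instances of the definitions at terms. The two formulations differ. Over the integers, let
\begin{equation}\label{eq:parity}
\mathtt{ev}(n):=\exists k.\,n=k+k,\qquad
\mathtt{od}(n):=\exists k.\,n=k+k+1,\qquad
\emp\vdash \mathtt{ev}(a)\lor\mathtt{od}(a).
\end{equation}
The entailment is valid, but no term denotes half of $a$. A similar problem arises without theories:
\begin{equation}\label{eq:unnamed}
P:=P,\qquad Q:=\exists y.\,y\neq\nil,\qquad P\vdash \emp\lor(P*Q).
\end{equation}
If the heaplet of $P$ is not empty, then it contains a witness for $Q$, but no term denotes that witness. In both cases one rewriting step in the consequent gives an entailment that is valid without the definitions. We therefore work with in-place steps, which keep the quantifiers of the definitions.

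\subsection{Where Completeness Ends}

The constant $\top$ holds on every heaplet, so it escapes the family $\HH$. Without $\forall$ this is harmless. A formula then depends on finitely many heaplets, and we can move them into $\HH$.

With $\forall$, one can say that the heaplet is a vertex cover of a graph. The separating conjunction of two such formulas says that the heaplet is properly $2$-colored. An infinite path has essentially one such coloring, while a nonstandard model of arithmetic has more. This difference singles out the standard model and rules out completeness.

\section{Preliminaries}

\paragraph{First-order logic.}
We use many-sorted FOL with equality and nonempty domains, together with the completeness, compactness, L\"owenheim--Skolem and Herbrand theorems. We also use the fact that every satisfiable theory has an \emph{$\omega$-saturated} model~\cite{ck}. In such a model, any finitely satisfiable set of formulas, in finitely many variables and with finitely many parameters, is satisfied by a single tuple. We fix a background theory, given by a consistent recursive set of axioms $\Gamma^{\mathcal T}$.

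\paragraph{Syntax.}
We follow~\cite{ems}. Besides the background sorts there is a sort of locations, which has a constant $\nil$ and is not involved in any function symbol. There are finitely many inductive predicates and a fixed record shape. Formulas are given by
\[
\alpha ::= \ell \mid \emp \mid t\mapsto\bm u \mid P(\bm t) \mid \alpha\land\alpha \mid \alpha\lor\alpha \mid \alpha*\alpha \mid \exists x.\alpha \mid \forall x.\alpha \mid \top ,
\]
where $\ell$ is an equality, a disequality or a theory literal. Without $\top$ this is the grammar of~\cite{ems}. We write $\bot$ for $\nil\neq\nil$.

\paragraph{Semantics.}
A \emph{frame} $M$ consists of a model of $\Gamma^{\mathcal T}$, a finite or infinite set $\Loc$, values for the constants, and a total map $h$ from $\Loc_+=\Loc\setminus\{\Null\}$ to records. Here $\Null$ is the value of $\nil$. A \emph{heaplet} is any subset of $\Loc_+$. An \emph{interpretation} $I$ assigns to each predicate $P$ a set $I(P)$ of pairs $(\bm d,\eta)$, where $\eta$ is a heaplet. Interpretations are ordered by pointwise inclusion.

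We write $I,\eta\models\alpha$, leaving the frame and the variable assignment implicit.
\begin{itemize}
\item A literal holds if it is true and $\eta=\emptyset$. The formula $\emp$ holds if $\eta=\emptyset$, and $\top$ always holds.
\item $t\mapsto\bm u$ holds if $\eta=\{t\}$ and $h(t)=\bm u$.
\item $P(\bm t)$ holds if $(\bm t,\eta)\in I(P)$.
\item $\alpha*\beta$ holds if $\eta=\eta_1\uplus\eta_2$, with $\alpha$ holding on $\eta_1$ and $\beta$ on $\eta_2$.
\item The connectives $\land,\lor,\exists,\forall$ are classical and keep $\eta$ fixed.
\end{itemize}
Every formula is monotone in $I$.

A \emph{system of inductive definitions} (SID) $\Phi$ gives each $P$ an arbitrary formula $\Phi_P(\bm x)$ as its body. It induces a monotone operator: $\Phi(I)(P)$ is the set of pairs $(\bm d,\eta)$ with $I,\eta\models\Phi_P(\bm d)$.

\begin{definition}[Weak Separation Logic]
Fix a set $D$ of predicates. An interpretation $I$ is \emph{determined} if for all $P\in D$ and all $\bm d$ there is at most one $\eta$ with $(\bm d,\eta)\in I(P)$. An entailment $\varphi\vdash\psi$ is \emph{valid modulo $\Phi$} if $I,\eta\models\varphi$ implies $I,\eta\models\psi$ for every frame, every heaplet $\eta$ and every determined fixpoint $I=\Phi(I)$. It is \emph{plainly valid} if the same holds for every determined $I$.
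\end{definition}

We treat the free variables of an entailment as constants. The logic of~\cite{ems} is the case where $D$ contains all predicates. Taking $D=\emptyset$ drops determinacy. Unless we say otherwise, $D$ is arbitrary.

\section{Completeness of WSL via General Structures}\label{sec:fo}

We begin with a syntactic condition that lets us treat $\forall$ and $\top$ in one argument.

\begin{definition}[Safe entailments]
A predicate is \emph{tight} if $\top$ occurs neither in its body nor in the body of any predicate on which it transitively depends. A formula is \emph{tight} if it contains no $\top$ and only tight predicates. A formula is \emph{simple} if all its subformulas $\forall x.\alpha$ are tight. An entailment $\varphi\vdash\psi$ is \emph{safe} for $\Phi$ if every body $\Phi_P$ is simple and every subformula $\alpha*\beta$ of $\psi$ is simple.
\end{definition}

If $\top$ does not occur, the entailment is safe. In particular \emph{every entailment in the language of~\cite{ems} is safe}. The entailment is also safe if $\forall$ does not occur. There is no condition on the antecedent.

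\subsection{The Encoding}

\begin{definition}[General structures]
A \emph{general structure} is a triple $(M,\HH,I)$ of a frame, a family of heaplets and an interpretation. The family $\HH$ must contain $\emptyset$, all singleton heaplets and all heaplets occurring in $I$, and be closed under union and difference. For $\eta\in\HH$, the relation $I,\eta\models_\HH\alpha$ is defined like $\models$, except that both parts of a splitting must belong to $\HH$. The operator $\Phi_\HH$ is defined like $\Phi$, using $\models_\HH$ and heaplets in $\HH$.
\end{definition}

General structures are first-order. Add a sort of heaplets with a membership relation, a function $m_i$ for each record field, and a relation $P(\bm x,X)$ for each predicate. Let $\Ax$ consist of $\Gamma^{\mathcal T}$, extensionality, $\forall X.\,\nil\notin X$, and the existence of the empty set, non-null singletons, unions and differences. Up to isomorphism and the irrelevant values $m_i(\nil)$, the models of $\Ax$ are the general structures.

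The following translation $[\alpha](X)$ expresses that $\alpha$ holds on $X$ under $\models_\HH$:
\[
\begin{array}{ll}
{[\ell]}(X)=\ell\land X=\emptyset, &
[t\mapsto\bm u](X)= X=\{t\}\land\bigwedge_i m_i(t)=u_i,\\[2pt]
{[\emp]}(X)= (X=\emptyset), &
[P(\bm t)](X)=P(\bm t,X),\\[2pt]
{[\top]}(X)=\mathrm{true}, &
[\alpha*\beta](X)=\exists Y,Z.\;X=Y\uplus Z\land[\alpha](Y)\land[\beta](Z).
\end{array}
\]
It commutes with $\land,\lor,\exists,\forall$. The set notation abbreviates formulas about membership. Let $\mathrm{Def}$ be the conjunction of the sentences $\forall\bm x,X.\,P(\bm x,X)\leftrightarrow[\Phi_P](X)$. Let $\Det$ be the sentence saying that the interpretation is determined.

\subsection{From General Counter-Models to Genuine Ones}

In general, restricting the range of a set quantifier changes the valid formulas. The next two claims show that this does not happen for safe entailments.

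\begin{claim}[Confinement]\label{cl:confine}
Let $(M,\HH,I)$ be a general structure and let $J\supseteq I$ be an interpretation over $M$.
\begin{enumerate}
\item[(a)] For every $\alpha$ and $\eta\in\HH$, if $I,\eta\models_\HH\alpha$ then $J,\eta\models\alpha$.
\item[(b)] Suppose that $\alpha$ is tight and that $J$ agrees with $I$ on tight predicates. If $J,\eta\models\alpha$, then $\eta\in\HH$ and $I,\eta\models_\HH\alpha$.
\end{enumerate}
\end{claim}

\begin{claim}[Transfer]\label{cl:transfer}
Suppose that all bodies of $\Phi$ are simple. Let $(M,\HH,I)$ be a general structure in which $I$ is a determined fixpoint of $\Phi_\HH$. Then $\Phi$ has a determined fixpoint $J\supseteq I$ over $M$ such that, for every simple $\alpha$ and every $\eta\in\HH$,
\[
J,\eta\models\alpha\iff I,\eta\models_\HH\alpha .
\]
\end{claim}

Without $\top$ one has $J=I$, so a first-order counter-model is already a WSL counter-model.

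\begin{theorem}[WSL Completeness]\label{thm:fo}
A safe entailment $\varphi\vdash\psi$ is valid modulo $\Phi$ if and only if
\[
\Ax\cup\{\mathrm{Def},\Det\}\models_{\mathrm{FO}}\forall X.\;[\varphi](X)\to[\psi](X).
\]
Hence the valid safe entailments are recursively enumerable, and every invalid one has a counter-model with countable domains.
\end{theorem}

\section{Fold/Unfold: Soundness and Completeness}\label{sec:fold}

\subsection{The Mechanism}

An \emph{unfold step} replaces an atom $P(\bm t)$ of the antecedent by $P(\bm t)\land\Phi_P(\bm t)$. A \emph{fold step} replaces an atom $P(\bm t)$ of the consequent by $P(\bm t)\lor\Phi_P(\bm t)$, so that the body may be used to establish the atom. Only atoms that occur are expanded. We organize the steps by depth.

\begin{definition}[Expansions and checks]
Let $P\dn0=P\up0=P(\bm x)$, and let
\[
P\dn{n+1}=P(\bm x)\land(\Phi_P)\dn n,\qquad
P\up{n+1}=P(\bm x)\lor(\Phi_P)\up n .
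\]
Here $\alpha\dn n$ and $\alpha\up n$ result from substituting $P\dn n$ and $P\up n$, respectively, for every predicate $P$ in $\alpha$, without capturing variables.

The \emph{$n$-th check} succeeds if $\varphi\dn n$ implies $\psi\up n$ in every frame, under every interpretation in which each formula $P\up n(\bm d)$ with $P\in D$ holds on at most one heaplet. The \emph{$n$-th plain check} succeeds if $\varphi\dn n\vdash\psi\up n$ is plainly valid.
\end{definition}

In both checks the predicates are uninterpreted. The first-order form of the $n$-th check is
\[
C_n:\qquad \Det_n\to\forall X.\;[\varphi\dn n](X)\to[\psi\up n](X),
\]
where $\Det_n=\bigwedge_{P\in D}\forall\bm x,Y,Z.\;[P\up n](Y)\land[P\up n](Z)\to Y=Z$. The form of the plain check has $\Det$ in place of $\Det_n$.

We say that $\Phi$ \emph{preserves determinacy} if, in every frame, $\Phi(I)$ is determined whenever $I$ is. This is automatic when $D=\emptyset$. It also holds for the usual definitions of lists, acyclic list segments and trees, where the arguments and the heap fix the case that applies and the values of its existential variables.

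\begin{theorem}[Soundness and Completeness]\label{thm:main}
For a safe entailment $\varphi\vdash\psi$, the following are equivalent.
\begin{enumerate}
\item[(i)] It is valid modulo $\Phi$.
\item[(ii)] For some $n$, the $n$-th check succeeds.
\item[(iii)] For some $n$, $\Ax\models_{\mathrm{FO}}C_n$.
\end{enumerate}
If $\Phi$ preserves determinacy, the same holds with plain checks and their first-order forms.
\end{theorem}

The idea for completeness is as follows. If all checks fail, compactness gives one structure that refutes them all, and we take it to be saturated. The unfoldings then decrease to a post-fixpoint that satisfies $\varphi$, and the foldings increase to a pre-fixpoint that falsifies $\psi$. A fixpoint lies between the two, and Theorem~\ref{thm:fo} turns it into a counter-model.

A step can only strengthen the antecedent or weaken the consequent. The theorem therefore covers every strategy that eventually expands each atom that is present or created.

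When determinacy is not imposed, the antecedent need not retain the atoms it unfolds. Let $\varphi^{(n)}$ result from $\varphi$ by $n$ rounds of replacing every predicate atom with its body.

\begin{conclusion}[Unfold and match]\label{con:match}
Let $D=\emptyset$. A safe entailment is valid modulo $\Phi$ if and only if $\varphi^{(n)}\vdash\psi\up{2n}$ is plainly valid for some $n$.
\end{conclusion}

If $\varphi$, $\psi$ and the bodies are disjunctions of symbolic heaps, then so are $\varphi^{(n)}$ and $\psi\up{2n}$ after distributing the connectives. The proof search thus stays within that fragment.

\subsection{Decidable Checks}

Herbrand's theorem, applied to Theorem~\ref{thm:main}(iii), gives the combination of fold/unfold and instantiation conjectured in~\cite{ems}.

\begin{conclusion}[Fold/unfold with instantiation]\label{con:herbrand}
Let $S_n$ be the Skolemization of $\Ax\cup\{\neg C_n\}$, with a constant added to each sort. A safe entailment is valid modulo $\Phi$ if and only if, for some $n$, a finite set of ground instances of $S_n$ is unsatisfiable. Each such test is quantifier-free and decidable, whatever the background theory.
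\end{conclusion}

Instantiation can be avoided when $\forall$ is absent, as it is for symbolic heaps.

\begin{theorem}[Decidable plain checks]\label{thm:dec}
Suppose it is decidable whether an $\exists^*\forall^*$ sentence holds in some model of $\Gamma^{\mathcal T}$. Then plain validity of $\forall$-free entailments is decidable. If $\Gamma^{\mathcal T}$ is complete, this validity is unchanged when only finite location domains and one fixed model of $\Gamma^{\mathcal T}$ are allowed.
\end{theorem}

For example, take linear integer arithmetic, a $\forall$-free entailment, and a $\forall$-free SID that preserves determinacy. Each plain check is then a decidable problem of ordinary separation logic, over finite heaps and the standard integers. Running these checks in turn proves exactly the entailments that are valid in WSL.

\subsection{What Cannot Be Simplified}

The \emph{ground mechanism} of~\cite{ems} applies to bodies $\exists\bm y.\bigvee_j\rho_j(\bm x,\bm y)$. It assumes finitely many axioms of the forms
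\[
\rho_j(\bm t,\bm t')\to P(\bm t)
\qquad\text{and}\qquad
P(\bm t)\to\textstyle\bigvee_j\rho_j(\bm t,\bm c),
\]
where $\bm t,\bm t'$ are terms and $\bm c$ are fresh constants, and then checks the entailment without the definitions. We give these axioms their strongest reading, in which they hold on every heaplet.

\begin{claim}\label{cl:limits}
Let $D$ contain all predicates.
\begin{enumerate}
\item[(a)] The ground mechanism proves neither~\eqref{eq:parity}, over integer arithmetic with vocabulary $\{0,1,+,<\}$, nor~\eqref{eq:unnamed}.
\item[(b)] Plain checks are incomplete for some SIDs that do not preserve determinacy.
\item[(c)] The least successful depth has no computable bound, and validity is undecidable. This holds even for theory-free entailments between two atoms, modulo $\forall$-free SIDs that preserve determinacy.
\end{enumerate}
\end{claim}

Entailment~\eqref{eq:unnamed} is quantifier-free and theory-free, so the fold/unfold completeness theorem of~\cite{ems} needs an amendment. The term that is missing is a Skolem constant witnessing that two heaplets differ. Conclusion~\ref{con:herbrand} makes such terms available.

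\section{The Boundary of Completeness}\label{sec:boundary}

We now consider negation, read classically, and the magic wand. The formula $\alpha\wand\beta$ holds on $\eta$ if $\beta$ holds on $\eta\cup\eta'$ for every heaplet $\eta'$ that is disjoint from $\eta$ and satisfies $\alpha$. For $E\subseteq\{\forall,\top,\neg,\wand\}$, let $\mathrm{WSL}[E]$ be the logic whose formulas are built from literals, $\emp$, points-to and predicate atoms using $\land,\lor,*,\exists$ and the members of $E$. The logic of~\cite{ems} is $\mathrm{WSL}[\forall]$.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $E\subseteq\{\forall,\top,\neg,\wand\}$.
\begin{enumerate}
\item[(a)] If $E\subseteq\{\forall\}$ or $E\subseteq\{\top\}$, then fold/unfold is sound and complete for $\mathrm{WSL}[E]$, and validity is recursively enumerable.
\item[(b)] Otherwise, truth in $(\mathbb N,+,\times)$ many-one reduces to plain validity of theory-free entailments of $\mathrm{WSL}[E]$. In particular, validity is not arithmetical.
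\item[(c)] In $\mathrm{WSL}[\forall,\top]$ there is a valid entailment for which every check fails. Fold/unfold is thus incomplete there even with an oracle for the checks.
\end{enumerate}
\end{theorem}

For $E=\{\forall,\top\}$, the reduction violates safety in just one fixed disjunct of the consequent. In that disjunct $\top$ occurs under $\forall$, which in turn occurs under $*$.

\section{Related Work and Conclusion}

The closest work is that of Elad, Murali and Shoham~\cite{ems}, to whom WSL and the problem are due. Completeness of unfolding under fixpoint semantics was established for first-order fragments by L\"oding et al.~\cite{loding} and, in thrifty form, by Murali et al.~\cite{fluid}. The former restricts quantification to a foreground sort, and the latter requires provably acyclic definitions. We need neither condition, but our thrifty checks may contain quantifiers.

Murali et al.~\cite{focomplete} obtain complete heap logics by giving every formula a unique heaplet. They also prove that classical separation logic without the wand is incomplete under the weak semantics, and attribute this to non-unique heaplets. Theorem~\ref{thm:dich}(b) is in the same spirit. Theorem~\ref{thm:fo} shows that non-uniqueness alone is not enough to cause incompleteness. The second-order power of the wand over finite heaps is due to Brochenin et al.~\cite{wand}. Matheja et al.~\cite{guarded} found that unguarded uses of true, negation and the wand also mark a boundary for decidability.

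General structures go back to Henkin~\cite{henkin}. De Boer et al.~\cite{deboer} and H\'ou and Tiu~\cite{houtiu} prove completeness for separation logics after passing to definable or abstract heaps. For safe entailments, we show that such a change of semantics does not affect validity, so our theorems concern arbitrary heaplets.

Our limit argument adapts two classical ideas. Positive inductions close at stage $\omega$ in sufficiently saturated structures; see Barwise and Schlipf~\cite{bs}. Kunen~\cite{kunen} characterized the three-valued consequences of a completed logic program by the finite stages of an operator. The small-model argument for Theorem~\ref{thm:dec} is in the tradition of Calcagno et al.~\cite{cyo}.

In conclusion, whenever a safe entailment is valid in the standard semantics but exhaustive fold/unfold cannot prove it, a countable rogue model is responsible. We have not implemented the mechanism, and we leave open whether WSL validity is decidable on the fragments for which standard validity is decidable.

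\appendix
\section{Proofs}\label{sec:proofs}

We use two facts throughout. An interpretation contained in a determined one is determined, and the union of a chain of determined interpretations is determined.

\begin{proof}[Proof of Claim~\ref{cl:confine}]
Part (a) is a structural induction, since every splitting within $\HH$ is a splitting and all connectives are monotone.

Part (b) is also a structural induction. A literal or $\emp$ holds only on $\emptyset$, a points-to atom only on a singleton, and a tight predicate only on a heaplet occurring in $I$. All of these belong to $\HH$. For $\land$, $\lor$ and $\exists$, apply the hypothesis to the same heaplet. For $\forall x.\alpha$, the domain of $x$ is nonempty, so one instance gives $\eta\in\HH$, and every instance holds under $\models_\HH$. For $\alpha*\beta$, the hypothesis puts both parts of the splitting in $\HH$. Their union is then in $\HH$, and the same splitting works for $\models_\HH$.
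\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:transfer}]
\emph{The fixpoint.} Let $J_0=I$, $J_{k+1}=\Phi(J_k)$ and $J=\bigcup_kJ_k$. Claim~\ref{cl:confine}(a) gives $I=\Phi_\HH(I)\subseteq\Phi(I)$, so the sequence increases. The body of a tight predicate is tight. By Claim~\ref{cl:confine}(b) and induction on $k$, every $J_k$ therefore agrees with $I$ on tight predicates.

A simple formula is built from tight formulas, $\top$ and predicate atoms using $\land,\lor,*,\exists$. The truth of a tight formula is the same under $J$ and all $J_k$. Hence, by structural induction, a simple formula that holds under $J$ holds on the same heaplet under some $J_k$. This gives $\Phi(J)=\bigcup_k\Phi(J_k)=J$.

\emph{Projections.} Call a map $r$ from heaplets to $\HH$ a \emph{projection} if it preserves binary unions and sends disjoint sets to disjoint sets. Every finite $F\subseteq\HH$ is fixed pointwise by some projection. To see this, consider the nonempty regions into which the members of $F$ cut $\bigcup F$. They belong to $\HH$. Choose a point in each region, and let $r(A)$ be the union of the regions whose chosen point lies in $A$.

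We claim the following.
\begin{quote}
$(\dagger)$ If $\alpha$ is simple and $J_k,\eta\models\alpha$, then there is a finite $F\subseteq\HH$ such that $I,r(\eta)\models_\HH\alpha$ for every projection $r$ that fixes $F$ pointwise.
\end{quote}
We use induction on $k$, and for fixed $k$ on $\alpha$.
\begin{itemize}
\item If $\alpha$ is tight, take $F=\{\eta\}$, by Claim~\ref{cl:confine}(b). For $\top$, take $F=\emptyset$.
\item Let $\alpha=P(\bm t)$. If $k=0$, take $F=\{\eta\}$. If $k>0$, then $J_{k-1},\eta\models\Phi_P(\bm t)$. The set $F$ for this fact works, because $I=\Phi_\HH(I)$.
\item For $\lor$ and $\exists$, take the set for a true disjunct or instance.
\item For $\land$ and $*$, take the union of the two sets. In the case of $*$, a splitting $\eta=\eta_1\uplus\eta_2$ gives $r(\eta)=r(\eta_1)\uplus r(\eta_2)$.
\end{itemize}

\emph{Agreement.} Let $\alpha$ be simple, $\eta\in\HH$ and $J,\eta\models\alpha$. Apply $(\dagger)$ with a projection that also fixes $\eta$ to get $I,\eta\models_\HH\alpha$. The converse is Claim~\ref{cl:confine}(a).

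\emph{Determinacy.} Suppose that $P\in D$, that $(\bm d,\eta_1),(\bm d,\eta_2)\in J(P)$, and that $e\in\eta_1\setminus\eta_2$. Choose a projection $r$ that fixes $\{e\}$ and the two families given by $(\dagger)$. Then $(\bm d,r(\eta_1))$ and $(\bm d,r(\eta_2))$ are in $I(P)$. We have $e\in r(\eta_1)$ because $r$ preserves unions, and $e\notin r(\eta_2)$ because $r$ preserves disjointness. This contradicts the determinacy of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
A WSL counter-model is a general counter-model, with $\HH$ the family of all heaplets.

Conversely, let $(M,\HH,I)$ satisfy $\mathrm{Def}$ and $\Det$, with $I,\eta\models_\HH\varphi$ and $I,\eta\not\models_\HH\psi$. Take $J$ from Claim~\ref{cl:transfer}. Claim~\ref{cl:confine}(a) gives $J,\eta\models\varphi$. By safety, $\psi$ is built from simple formulas using $\land,\lor,\exists,\forall$, none of which changes the heaplet. The agreement on simple formulas therefore extends to $\psi$, and $J,\eta\not\models\psi$.

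The set $\Ax$ is recursive, so validity is recursively enumerable. The first-order counter-model can be chosen countable, and passing from $I$ to $J$ does not change the frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a general structure, define $I\dn0=I\up0=I$ and
\[
I\dn{n+1}=I\cap\Phi_\HH(I\dn n),\qquad I\up{n+1}=I\cup\Phi_\HH(I\up n).
\]
By induction and monotonicity, the first sequence decreases and the second increases. By substitution, $\alpha\dn n$ holds under $I$ exactly when $\alpha$ holds under $I\dn n$, and likewise for $\uparrow$. In particular these interpretations are first-order definable, and $\Det_n$ says that $I\up n$ is determined.

\emph{(iii) implies (ii).} Take $\HH$ to be the family of all heaplets.

\emph{(ii) implies (i).} If $I$ is a determined fixpoint, then $I\dn n=I=I\up n$. So either kind of check applies to $I$ and yields the original entailment.

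\emph{(i) implies (iii).} Suppose that (iii) fails. For a new heaplet constant $X$, each sentence
\[
\Det_n\land[\varphi\dn n](X)\land\neg[\psi\up n](X)
\]
is then consistent with $\Ax$. Modulo $\Ax$, these sentences get stronger as $n$ grows. By compactness they have a common model $(M,\HH,I)$ of $\Ax$, which we take to be $\omega$-saturated. Let $\eta_0$ be the value of $X$, and put
\[
L=\bigcap_nI\dn n,\qquad U=\bigcup_nI\up n .
\]
For every formula $\alpha$, every assignment and every $\eta\in\HH$, we claim:
\begin{enumerate}
\item[(1)] if $I\dn n,\eta\models_\HH\alpha$ for all $n$, then $L,\eta\models_\HH\alpha$;
\item[(2)] if $U,\eta\models_\HH\alpha$, then $I\up n,\eta\models_\HH\alpha$ for some $n$.
\end{enumerate}
Both are proved by structural induction, and atoms are immediate.

For (1), the cases $\land$ and $\forall$ are immediate. For $\lor$, one disjunct holds for infinitely many $n$, and so for all $n$. For $\exists x.\beta$, consider the conditions on $d$ that say $I\dn n,\eta\models_\HH\beta(d)$. They are first-order over one finite set of parameters. Each is satisfiable and implies the earlier ones. By saturation a single $d$ satisfies them all, and the hypothesis applies to $\beta(d)$. For $*$, argue in the same way to obtain a single splitting of $\eta$ that works for all $n$.

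For (2), the cases $\lor$ and $\exists$ are immediate. For $\land$ and $*$, take the larger of the two indices. Finally, suppose that $\forall x.\beta$ fails under every $I\up n$. The conditions $I\up n,\eta\not\models_\HH\beta(d)$ are each satisfiable and imply the earlier ones, so by saturation a single $d$ satisfies them all. By the hypothesis $\beta(d)$ fails under $U$, and so does $\forall x.\beta$.

Now $L\subseteq I\dn{n+1}\subseteq\Phi_\HH(I\dn n)$ for all $n$, so (1) gives $L\subseteq\Phi_\HH(L)$. By (2), $\Phi_\HH(U)\subseteq\bigcup_n\Phi_\HH(I\up n)\subseteq U$. Also $L\subseteq I\subseteq U$. Iterate $\Phi_\HH$ transfinitely from $L$, taking unions at limits. The iterates increase and stay inside $U$, so they reach a fixpoint $K$ with $L\subseteq K\subseteq U$.

Every $I\up n$ is determined, so $U$ and $K$ are determined. By (1), $\varphi$ holds on $\eta_0$ under $L$, and hence under $K$. By (2), $\psi$ fails on $\eta_0$ under $U$, and hence under $K$. Thus $(M,\HH,K)$ refutes the first-order consequence in Theorem~\ref{thm:fo}, and (i) fails.

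\emph{Plain checks.} Repeat the argument with $\Det$ in place of $\Det_n$. Only the determinacy of $K$ needs a new reason. The interpretation $L\subseteq I$ is determined. If an iterate $K'$ is determined, then so is $\Phi(K')$ by assumption, and $\Phi_\HH(K')\subseteq\Phi(K')$ by Claim~\ref{cl:confine}(a). Unions at limits also preserve determinacy, so $K$ is determined.
\end{proof}

\begin{proof}[Proof of Conclusion~\ref{con:match}]
Under a fixpoint, $\varphi^{(n)}$ and $\psi\up{2n}$ are equivalent to $\varphi$ and $\psi$. This gives soundness.

Conversely, let the entailment be valid, so that the $n$-th plain check succeeds for some $n$. Take any frame and interpretation $I$, let $\HH$ contain all heaplets, and put $K=I\up n$. Three inductions on $k\le n$ give, in turn,
\[
\Phi^k(I)\subseteq I\up k\subseteq K,\qquad
\Phi^k(I)\subseteq K\dn k,\qquad
K\up k\subseteq I\up{n+k}.
\]
Suppose that $\varphi^{(n)}$ holds on $\eta$ under $I$. Then $\varphi$ holds under $\Phi^n(I)$, and so under $K\dn n$. The check, applied to $K$, shows that $\psi$ holds under $K\up n$, and so under $I\up{2n}$.
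\end{proof}

\begin{proof}[Proof of Conclusion~\ref{con:herbrand}]
By Herbrand's theorem with equality, $\Ax\cup\{\neg C_n\}$ is unsatisfiable exactly when a finite set of ground instances of $S_n$ is. Satisfiability of ground formulas with equality and uninterpreted symbols is decidable. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
A \emph{witness} for a $\forall$-free formula on $\eta$ is a choice of disjuncts, values of existential variables and splittings that makes it true. A witness assigns a subset of $\eta$ to each subformula occurrence that it uses. Let $a$ be the number of subformula occurrences of $\varphi$, and let $b$ be the number of points-to atoms in $\psi$.

Let $(M,I,\eta)$ be a counter-model to plain validity, and fix a witness $w$ for $\varphi$. Delete from $I$ all pairs that $w$ does not use. At most $a$ pairs remain, and by monotonicity we still have a determined counter-model.

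\emph{Shrinking the heaplet.} The heaplets of $w$ cut $\eta$ into at most $2^a$ regions. Form $K\subseteq\eta$ by keeping $\min(|R|,b+1)$ elements of each region $R$. Intersect every heaplet in $w$ and in $I$ with $K$, and call the new interpretation $I'$. It is determined. The heaplet of a points-to atom in $w$ is a region by itself and is kept, so we obtain a witness for $\varphi$ on $K$ under $I'$.

Suppose that $\psi$ had a witness $w'$ on $K$ under $I'$. For each region $R\not\subseteq K$, choose $e_R\in R\cap K$ that is not the source of a points-to atom used by $w'$. This is possible because $|R\cap K|=b+1$. For $A\subseteq K$, put
\[
g(A)=A\cup\bigcup\{R\setminus K : R\not\subseteq K,\ e_R\in A\}.
\]
The map $g$ preserves $\emptyset$ and disjoint unions, and fixes the heaplets of the points-to atoms of $w'$. Also $g(B\cap K)=B$ whenever $B$ is a union of regions. Applying $g$ to $w'$ thus gives a witness for $\psi$ on $\eta$ under $I$, a contradiction. So $(M,I',K)$ is a counter-model.

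\emph{Shrinking the locations.} Keep only $\Null$, the values of the location constants in the entailment, the locations chosen by $w$, the elements of $K$, and the locations stored in their records. Reset to $\Null$ every other constant, and every field whose value was removed. Records in $K$ do not change, and $\varphi$ keeps its witness. A witness for $\psi$ reads only records in $K$, so it would also be a witness before the restriction. We therefore have a counter-model whose number of locations is computably bounded.

\emph{Deciding.} There are finitely many possibilities for the location part of such a counter-model. This part consists of the location domain, the top heaplet, the location-valued constants and fields, and the predicate symbols, location arguments and heaplets of the at most $a$ pairs. What remains is a finite tuple $\bm z$ of background values.

For each possibility, expand location quantifiers and splittings into finite disjunctions, and expand predicate atoms into disjunctions of equalities. Then $\varphi$ and $\psi$ become existential background formulas in $\bm z$, and determinacy becomes quantifier-free. A counter-model thus exists exactly when one of finitely many computable $\exists^*\forall^*$ sentences holds in some model of $\Gamma^{\mathcal T}$. This proves decidability. If $\Gamma^{\mathcal T}$ is complete, such a sentence holds in one model exactly when it holds in all.
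\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:limits}]
(a) For~\eqref{eq:unnamed}, let $\Loc=\{\Null,d\}$ and give every location constant and variable the value $\Null$. Let $P$ hold on $\{d\}$ only, and let $Q$ hold nowhere. The axioms $P\to P$, $t\neq\nil\to Q$ and $Q\to c\neq\nil$ all hold on every heaplet. The entailment fails on $\{d\}$.

For~\eqref{eq:parity}, fix finitely many axioms. First evaluate terms in the group $G$ of formal expressions $pa+q$ with $p,q\in\mathbb Z$. On the empty heaplet, let $\mathtt{ev}$ hold on $2G$ and $\mathtt{od}$ on $2G+1$. Give the fresh constants, in order of introduction, values in $G$ that witness their axioms. Set unconstrained constants and variables to $0$. All the axioms hold, and $a$ satisfies neither predicate. Only finitely many elements of $G$ occur as values of the terms involved. Substituting a large integer for $a$ keeps these distinct, and transporting the predicates on these elements gives a counter-model over $\mathbb Z$.

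(b) Let $R:=\emp\land R$ and $R':=R\lor\exists x,\bm y.\,(R*x\mapsto\bm y)$, and consider $R*(a\neq\nil)\vdash\bot$. In a fixpoint that satisfies the antecedent, $R'$ holds on both $\emptyset$ and $\{a\}$. No determined fixpoint does so, and the entailment is valid. Every plain check fails when $a\neq\Null$, $R$ holds on $\emptyset$ only, and $R'$ holds nowhere.

(c) It is undecidable whether a two-counter machine halts from state $q_0$ with zero counters~\cite{minsky}. Given a machine, define
\[
S(x,y):=\emp\land S(x,y),\qquad G(x):=\exists y.\;\emp\land S(x,y)\land G(y),
\]
and a predicate $H_q(x,y)$ for each state $q$. For a halting state its body is $\emp$. For an increment of the first counter with next state $q'$, the body is $\exists z.\,\emp\land S(x,z)\land H_{q'}(z,y)$. For a test-and-decrement of the first counter, it is
\[
\exists z.\;\big(\emp\land x=\nil\land H_{q'}(x,y)\big)\lor\big(\emp\land S(z,x)\land H_{q''}(z,y)\big),
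\]
where $q'$ and $q''$ are the next states in the zero and nonzero cases. The second counter is symmetric. All bodies hold only on $\emptyset$, so the SID preserves determinacy. Consider the entailment $G(\nil)\vdash H_{q_0}(\nil,\nil)$.

In a fixpoint where $G(\nil)$ holds, there are locations $d_0=\Null,d_1,\dots$ with $S(d_i,d_{i+1})$ for all $i$. If the machine halts, backward induction along its run gives $H_q(d_i,d_j)$ for each configuration $(q,i,j)$ of the run. So the entailment is valid.

If the machine does not halt, take $\Loc=\mathbb N$ with $\Null=0$. On the empty heaplet, let $S$ be the successor relation, let $G$ hold everywhere, and let $H_q(i,j)$ hold when the machine halts from $(q,i,j)$. This is a fixpoint that refutes the entailment.

Validity is therefore undecidable. The plain checks here are theory-free and decidable by Theorem~\ref{thm:dec}, so a computable bound on the depth would decide validity. The same applies to the other checks, since the $n$-th check here is also decidable: the heaplets of $P\up n$ are those of $P$ and possibly $\emptyset$, so its determinacy condition is the failure of a $\forall$-free plain entailment's consequent, which can be added as a disjunct. Alternatively, and directly, all counter-models needed have predicates that hold only on $\emptyset$, and for those the two kinds of check coincide: restricting $I$ to the empty heaplet keeps $G\dn n(\nil)$ true for $n\geq1$, keeps $H_{q_0}\up n(\nil,\nil)$ false, and makes every $P\up n$ determined.
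\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
(a) All entailments in these languages are safe, so Theorems~\ref{thm:fo} and~\ref{thm:main} apply.

(b) We first treat $E=\{\forall,\top\}$.

\emph{Recognizing nonstandard models.} Write arithmetic with $\nil$ for zero and with relations $S$, $\mathit{Add}$ and $\mathit{Mul}$. Add a unary relation $A$. Let $\mathsf Q$ be the conjunction of Robinson's axioms in relational form, including totality and functionality, with the axioms $A(\nil)$ and $\forall x,y.\,S(x,y)\to(A(x)\leftrightarrow\neg A(y))$.

In a model $N$ of $\mathsf Q$, the \emph{standard} elements, those reachable from zero by successors, form a copy of $\mathbb N$ on which $A$ marks the even numbers. The successor is injective and never zero, so no $S$-edge joins a standard element to a nonstandard one. For a set variable $Y$, let
\begin{align*}
\mathrm{vc}(Y)&=\forall x,y.\;x=\nil\lor\neg S(x,y)\lor Y(x)\lor Y(y),\\
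\mathrm{mix}(Y)&=\mathrm{vc}(Y)\land\big(\exists x.\,A(x)\land Y(x)\big)\land\big(\exists x.\,\neg A(x)\land Y(x)\big).
\end{align*}
We claim that $N$ has a nonstandard element exactly when its nonzero elements can be split as $Y\uplus Z$ with $\mathrm{mix}(Y)$ and $\mathrm{vc}(Z)$.

Two disjoint vertex covers contain exactly one end of each edge. In the standard model, $Y$ must therefore be the set of positive even numbers or the set of odd numbers, and $\mathrm{mix}(Y)$ fails. In a nonstandard model, let $Y$ consist of the positive standard elements in $A$ and the nonstandard elements outside $A$. Every edge between nonzero elements has exactly one end in $Y$. The set $Y$ contains $2$, and it contains $x$ or its successor for any nonstandard $x$. So both conditions hold.

\emph{The entailment.} Introduce uninterpreted predicates $R$ and $\bar R$ over locations for each relation symbol $R$ above. Let $\theta$ be a formula in negation normal form in which $Y$ occurs only positively. Obtain $\theta^\circ$ by the replacements
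\[
\begin{array}{ll}
R(\bm t)\rightsquigarrow(R(\bm t)\land\emp)*\top, & e\rightsquigarrow e*\top,\\[2pt]
\neg R(\bm t)\rightsquigarrow(\bar R(\bm t)\land\emp)*\top, & Y(t)\rightsquigarrow(\exists\bm y.\,t\mapsto\bm y)*\top,
\end{array}
\]
where $e$ is an equality or a disequality. The last formula holds on $\eta$ exactly when $t\in\eta$. For a sentence $\sigma$ of arithmetic, let
\begin{align*}
\varphi_0&=\big(\forall x.\,x=\nil\lor Y(x)\big)^\circ\land\textstyle\bigwedge_R\big(\forall\bm x.\,R(\bm x)\lor\neg R(\bm x)\big)^\circ,\\
\psi_\sigma&=(\neg\mathsf Q\lor\sigma)^\circ\lor(\mathrm{mix}^\circ*\mathrm{vc}^\circ).
\end{align*}

Suppose that $\varphi_0$ holds on $\eta$. Then $\eta=\Loc_+$. Let $N$ be the structure on $\Loc$ in which each $R$ consists of the tuples that satisfy the predicate $R$ on $\emptyset$. Every other tuple satisfies $\bar R$ on $\emptyset$. Hence, if $N\models\theta(\zeta)$ for a heaplet $\zeta$, then $\theta^\circ$ holds on $\zeta$. The converse holds when each $\bar R$ is exactly the complement of $R$.

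If $\sigma$ is true in $\mathbb N$, then $N$ either violates $\mathsf Q$, or is standard and satisfies $\sigma$, or is a nonstandard model of $\mathsf Q$. In each case $\psi_\sigma$ holds on $\eta$.

If $\sigma$ is false, take $\Loc=\mathbb N$ with $\Null=0$ and any records. Give each $R$ its standard meaning and each $\bar R$ the complement, on the empty heaplet only. This interpretation is determined. It satisfies $\varphi_0$ and falsifies $\psi_\sigma$ on $\Loc_+$. So $\varphi_0\vdash\psi_\sigma$ is plainly valid exactly when $\sigma$ is true.

\emph{The other languages.} Every remaining $E$ contains $\neg$ or $\wand$. With negation, define $\top$ as $\neg\bot$ and $\forall$ as $\neg\exists\neg$.

With the wand, define $\top$ as $\bot\wand\bot$ and write $\alpha^\perp$ for $\alpha\wand\bot$. Call a formula \emph{upward closed} if it remains true when the heaplet grows. If $\alpha$ is upward closed, then $\alpha^\perp$ holds on $\eta$ exactly when $\alpha$ fails on $\Loc_+\setminus\eta$. Both $\alpha^\perp$ and $\exists x.\,\alpha^\perp$ are then upward closed, and so
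\[
\forall x.\,\alpha\;\equiv\;(\exists x.\,\alpha^\perp)^\perp .
\]
Every universal quantifier in $\varphi_0$ and $\psi_\sigma$ has a body of the form $\theta^\circ$, which is upward closed. All of them can therefore be eliminated.

(c) Let $\sigma$ be a false sentence. Give the predicates above the trivial definitions $R(\bm x):=R(\bm x)$ and $\bar R(\bm x):=\bar R(\bm x)$. Add $G(x):=\exists y.\,\emp\land S(y,x)\land G(y)$, and consider
\[
\varphi_0\land(G(c)*\top)\vdash\psi_\sigma .
\]
In a counter-model, the structure $N$ would be standard, by the case analysis in (b). But $G(c)$ in a fixpoint yields an infinite descending $S$-chain. So the entailment is valid.

To refute the $n$-th check, take the standard interpretation from (b), let $G$ hold everywhere on the empty heaplet, and let $c=n$. Then $G\dn k(m)$ holds exactly when $m\geq k$, so the expanded antecedent holds on $\Loc_+$. The expanded consequent is equivalent to $\psi_\sigma$ and fails. Every formula $P\up n$ holds only on $\emptyset$, so the determinacy condition is met.
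\end{proof}

\end{document}
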